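\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\operatorname{\mathbb{E}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the best constant for the monotonicity of the expected
volume of a random simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random simplex in a $d$-dimensional convex body can have larger expected
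volume than a random simplex in a body that contains it. Meckes conjectured
that the ratio is at most $c^d$ for a universal $c$, which is equivalent to the
slicing theorem. We ask for the best $c$ as $d\to\infty$. We show that it is
the same for all moments of the volume and lies between $1.228$ and $1.248$.
For centrally symmetric bodies it lies between $1.075$ and $1.097$. We also
strengthen the conjecture from the determinant of the covariance matrix to a
trace: if a convex body lies in an isotropic one, then the sum of its standard
deviations along its principal axes is at most $1.278\,d$. This gives nearly
optimal bounds for random simplices of lower dimension.
\end{abstract}

\section{Introduction}

Let $V_K$ be the volume of the simplex spanned by $d+1$ independent uniform
points of a convex body $K\subseteq\RR^d$. Meckes \cite{Meckes} made two
conjectures about pairs of convex bodies $K\subseteq L$. The strong one,
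$\e V_K\le\e V_L$, was refuted by Rademacher \cite{Rademacher} for $d\ge4$ and
by Kunis, Reichenwallner and Reitzner \cite{KRR} for $d=3$. The weak one says
that
\begin{equation}\label{equ:weak}
\e V_K\le c^d\,\e V_L
\end{equation}
for a universal constant $c$. Vempala asked the analogous question for the
determinant of the covariance matrix $A(K)$. Both statements are equivalent to
Bourgain's slicing conjecture \cite[Appendix]{Rademacher}, which is now a
theorem of Klartag and Lehec \cite{KL}.

Understanding \eqref{equ:weak} is one of the problems left open in
\cite{Rademacher}, and the slicing theorem does not say how large the failure
of monotonicity can be. The route through slicing uses the inclusion only via
$\vol K\le\vol L$, and it bounds $c$ by the ratio of the largest isotropic
constant to the smallest. With the sharp bound for isotropic constants
announced by OpenAI \cite{OpenAI}, this ratio tends to
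$\sqrt{2\pi/e}=1.520\dots$. For centrally symmetric bodies, even the
conjectured extremality of the cube would give only
$\sqrt{\pi e/6}=1.193\dots$. In the other direction, Cartesian powers of the
counterexample for covariances in \cite{Rademacher} show that the constant in
Vempala's question exceeds $1$ by an unspecified amount.

In this work we locate the best constant to within $2\%$. Let
$a=-1.01879\dots$ be the largest zero of the derivative of the Airy function.
We show:

\begin{theorem}[random simplex]\label{thm:simplex}
For every $p\ge1$ the limit
\[
c_*=\lim_{d\to\infty}\ \sup_{K\subseteq L\subseteq\RR^d}
\left(\frac{\e V_K^p}{\e V_L^p}\right)^{1/(pd)}
\]
exists, it does not depend on $p$, and
\[
1.228<\frac{3\sqrt3}{4|a|^3}\le c_*\le1.248 .
\]
If $K$ and $L$ are required to be centrally symmetric, then the limit again
exists and does not depend on $p$, and it lies between
$\sqrt{125/108}>1.075$ and $1.097$.
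\end{theorem}

Thus in all large dimensions \eqref{equ:weak} is true with $c=5/4$ and false
with $c=1.228$. In the example behind the lower bound, $L$ is the polar of a
permutohedron built from the Airy function, and $K$ is the intersection of $L$
with a simplex. We suspect that the lower bound is the exact value of $c_*$,
but we have not been able to prove this.

The upper bound comes from an inequality that holds in every dimension and for
all pairs of bodies. Let $\sigma(K)=(\det A(K))^{1/(2d)}$, and let
\[
\mv(L,K)=\frac1{d\vol L}\int_{\partial L}h_K(n)
\]
be the normalized mixed volume, where $h_K$ is the support function and $n$ is
the outer unit normal. If $K\subseteq L$, then $\mv(L,K)\le1$.

\begin{theorem}[determinant of covariance]\label{thm:det}
For any convex bodies $K,L\subseteq\RR^d$,
\[
\frac{\sigma(K)}{\sigma(L)}\le1.248\,\mv(L,K).
\]
If $K$ is centrally symmetric, then $1.248$ can be replaced by $1.097$.
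\end{theorem}

This is Minkowski's first inequality with covariance in place of volume. Since
$\mv(L,\cdot)$ is additive, it also gives
$\sigma(K_1)+\dots+\sigma(K_m)\le1.248\,\sigma(K_1+\dots+K_m)$ for any number
of summands.

The determinant only sees the geometric mean of the principal standard
deviations. At the price of a slightly larger constant, we can control their
arithmetic mean:

\begin{theorem}[trace]\label{thm:trace}
Let $K,L\subseteq\RR^d$ be convex bodies and let
$\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $A(L)^{-1}A(K)$. Then
\[
\frac1d\sum_{i=1}^d\sqrt{\lambda_i}\le\beta\,\mv(L,K),
\qquad\text{where }\beta=\frac{4\sqrt5}7<1.278 .
\]
If $K$ is centrally symmetric, then $\beta$ can be replaced by $(16/15)^{3/2}$.
\end{theorem}

For $K\subseteq L$ this contains the slicing theorem, through Vempala's
question. It also contains, up to a constant, the $O(d)$ bound for the diameter
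of an isotropic body \cite{KLS}. The square root cannot be replaced by a larger
power, because an edge of an isotropic simplex has variance of order $d^2$.

Theorem \ref{thm:trace} applies to the volume $V_{K,k}$ of the $k$-dimensional
simplex spanned by $k+1$ independent uniform points of $K$. Reichenwallner
\cite{Reichenwallner} showed that the moments of $V_{K,k}$ are not monotone in
general. We find how far from monotone the second moment can be:

\begin{theorem}[lower-dimensional simplices]\label{thm:lower}
If $1\le k\le d$ and $K\subseteq L\subseteq\RR^d$ are convex bodies, then
\[
\e V_{K,k}^2\le(\beta d/k)^{2k}\,\e V_{L,k}^2 .
\]
For all sufficiently large $k$ and every $d\ge k$, this fails for some pair if
$\beta$ is replaced by $1.228$.
\end{theorem}

The idea of the proofs of Theorems \ref{thm:det} and \ref{thm:trace} is to
avoid volume altogether. As in the Knothe--Gromov proof of the isoperimetric
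inequality \cite[Appendix I]{MS}, the mixed volume dominates the mean
divergence of a map that transports $L$ to $K$. That proof then compares the
divergence with the Jacobian determinant. We instead bound the divergence from
below by duality, using a field of positive definite matrices on $K$
(Lemma \ref{lem:duality}). The field is a power of the derivative $J$ of the
optimal transport map from the Gaussian measure to $K$. Convexity of $K$ keeps
$J$ from oscillating much, and this makes the bound efficient.

The estimates on $J$ follow a method introduced in \cite{OpenAI} and simplified
by Kipp and Milman \cite{KM}. We use their differential identity
(Theorem \ref{thm:identity}). The symmetrization in Lemma \ref{lem:energy} and
the degree argument in Lemma \ref{lem:position} are adapted from \cite{OpenAI},
and the first half of the proof of Lemma \ref{lem:correlation} is from
\cite{KM}. We use neither the slicing theorem nor the main theorem of
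\cite{OpenAI}. The transport problem that we arrive at is also familiar in the
theory of rank tests \cite{HL,CS,DBS}. In particular, $108/125$ is the
Hodges--Lehmann bound for the efficiency of the Wilcoxon test, and our
symmetric example uses their extremal density.

\section{Preliminaries}\label{sec:preliminaries}

We write $A(\mu)$ for the covariance matrix of a probability measure $\mu$ on
$\RR^d$, and $\sigma(\mu)=(\det A(\mu))^{1/(2d)}$. A convex body is identified
with its uniform probability measure. A measure is \emph{isotropic} if it has
mean $0$ and covariance $I$. For a matrix $B$, $B\mu$ is the image of $\mu$
under $B$. The norm $|\cdot|$ of a matrix or tensor is the Hilbert--Schmidt
norm. Positive definite matrices are symmetric, and their powers are defined by
the spectral theorem.

By \cite[Lemma 4]{Rademacher},
\begin{equation}\label{equ:second}
\e V_K^2=\frac{d+1}{d!}\det A(K).
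\end{equation}
The proof there works for any distribution with finite second moments.

We say that a probability measure is \emph{regular} if it has density $e^{-W}$,
where $W$ is smooth and $cI\preceq\nabla^2W\preceq CI$ for some $0<c\le C$.
Invertible linear maps preserve regularity. The standard Gaussian measure is
$\gamma$, and $Z$ has law $\gamma$.

We will use the following known results.

\begin{theorem}[optimal transport, \cite{Brenier,CF,Caffarelli,Kolesnikov}]
\label{thm:brenier}
Let $\mu,\nu$ be regular. There is a unique gradient of a convex function that
maps $\mu$ to $\nu$, the \emph{Brenier map}. It induces the unique coupling
that maximizes $\e\ip XY$. It is a smooth diffeomorphism, and its derivative is
bounded above and below by positive multiples of $I$ that depend only on the
Hessian bounds for $\mu$ and $\nu$.
\end{theorem}

For a regular $\mu$, let $T$ be the Brenier map from $\gamma$ to $\mu$ and let
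$J=DT$. Expectations of functions of $J$ are taken at $Z$. Gaussian integration
by parts gives $\e J=\e\,T(Z)Z^{\top}$.

\begin{theorem}[transport identity,
{\cite[Lemma 2.2 and Appendix A.1]{KM}}, \cite{OpenAI}]\label{thm:identity}
Let $\mu$ be regular, let
$\cL v=-e^{|z|^2/2}\dv(e^{-|z|^2/2}J^{-1}\nabla v)$, applied to matrices entry
by entry, and let $Q_{ij}=\tr(J^{-1}\,\partial_iJ\,J^{-1}\,\partial_jJ)$. Then
$\e|\nabla J|^2<\infty$, and at every point
\[
I-\cL J-Q\succeq0 .
\]
\end{theorem}

\begin{lemma}[Gaussian inequalities, {\cite[Chapter 1]{Nualart}}]
\label{lem:gauss}
If the Hermite expansion of $v\in H^1(\gamma)$ has no terms of degree less than
$m$, where $m\ge1$, then $\e v^2\le\frac1m\e|\nabla v|^2$. If $v$ is a vector
field in $H^1(\gamma)$ and $\xi=\ip Zv-\dv v$, then
\[
\e\xi^2\le\e|v|^2+\e|Dv|^2,\qquad
\e(\xi w)=\e\ip v{\nabla w}\quad\text{for all }w\in H^1(\gamma).
\]
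\end{lemma}

To treat the general and the symmetric case together, we put $g=2$ if $\mu$ is
even and $g=1$ otherwise, and
\[
b_1=5/4,\qquad b_2=16/15 .
\]
If $\mu$ is even, then by uniqueness $T$ is odd and $J$ is even.

\begin{theorem}[thin shell, \cite{Klartag}, {\cite[Appendix III]{MS}}]
\label{thm:shell}
Fix $p\ge1$. If $Y$ is an isotropic log-concave random vector in $\RR^m$, then
$\e|Y|^p/m^{p/2}$ lies between two positive constants that depend only on $p$.
It tends to $1$ as $m\to\infty$, uniformly in the law of $Y$.
\end{theorem}

Here \cite{Klartag} gives convergence of $|Y|/\sqrt m$ in probability, and
Borell's lemma \cite[Appendix III]{MS} gives the bounds and uniform
integrability.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:det} and \ref{thm:trace}}

We first prove versions of the two theorems for regular measures. If $\mu$ and
$\nu$ are regular and $\nu$ has density $e^{-W}$, let
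\[
\cC(\mu,\nu)=\sup\e\ip X{\nabla W(Y)},
\]
where the supremum is over all couplings of $X\sim\mu$ and $Y\sim\nu$. This
quantity plays the role of $d\,\mv(L,K)$. It does not change when the same
invertible linear map is applied to both measures.

\begin{lemma}[duality]\label{lem:duality}
Let $\mu,\nu$ be regular, let $1/2\le r\le1$, and let $G=J^{2r-1}$. Define the
random vector $\xi$ by $\xi_i=\sum_k(Z_kG_{ki}-\partial_kG_{ki})$. For every
positive definite matrix $P$ there is a function $Y$ of $Z$, with law $\nu$,
such that
\[
\cC(\mu,\nu)\ge2\tr(P\e J^r)-\e\ip\xi{P^2Y}.
\]
\end{lemma}

\begin{proof}
Let $\nabla u$ be the Brenier map from $\mu$ to $P^2\nu$. Put
\[
X=T(Z),\qquad Y=P^{-2}\nabla u(X),\qquad U=\nabla^2u(X).
\]
Then $X=F(Y)$ for the smooth Lipschitz map $F(y)=(\nabla u)^{-1}(P^2y)$, and
$DF(Y)=U^{-1}P^2$. Integration by parts against $e^{-W}$ gives
\[
\cC(\mu,\nu)\ge\e\ip{F(Y)}{\nabla W(Y)}=\e\dv F(Y)=\e\tr(PU^{-1}P).
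\]
Expanding $|U^{-1/2}P-U^{1/2}J^r|^2\ge0$ we get
\[
\tr(PU^{-1}P)\ge2\tr(PJ^r)-\tr(UJ^{2r}).
\]
Finally, $P^2Y=\nabla u(T(Z))$ is a Lipschitz function of $Z$ with derivative
$UJ$. The field $G$ is in $H^1(\gamma)$ by Theorems \ref{thm:brenier} and
\ref{thm:identity}. Lemma \ref{lem:gauss}, applied to each column of $G$, gives
$\e\ip\xi{P^2Y}=\e\tr(GUJ)=\e\tr(UJ^{2r})$.
\end{proof}

We now combine this with three facts about $J$, which are proved in
Section \ref{sec:gaussian}.

\begin{proposition}\label{pro:regular}
Let $\mu,\nu$ be regular and let $\lambda_i$ be the eigenvalues of
$A(\nu)^{-1}A(\mu)$. Put $c_1=1.248$ and $c_2=1.097$. Then
\begin{align}
\sum_{i=1}^d\sqrt{\lambda_i}
&\le\frac{8g}{8g-1}\sqrt{b_g}\;\cC(\mu,\nu),\label{equ:regtrace}\\
d\,\frac{\sigma(\mu)}{\sigma(\nu)}&\le c_g\,\cC(\mu,\nu).\label{equ:regdet}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{equ:regtrace}, assume without loss of generality that $A(\nu)=I$.
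Use Lemma \ref{lem:duality} with $r=1/2$ and $P=\e J^{1/2}$. Then $G=I$ and
$\xi=Z$. In an eigenbasis of $P$, the Cauchy--Schwarz inequality gives
$\e\ip Z{P^2Y}\le\tr P^2$. Thus, by Lemmas \ref{lem:energy} and
\ref{lem:correlation},
\[
\cC(\mu,\nu)\ge\tr(\e J^{1/2})^2
\ge\Bigl(1-\frac1{8g}\Bigr)\e\tr J
\ge\Bigl(1-\frac1{8g}\Bigr)\frac{\tr A(\mu)^{1/2}}{\sqrt{b_g}} .
\]

For \eqref{equ:regdet}, Lemma \ref{lem:position} lets us assume instead that
$\e J^{3/5}=I$. Write $m_s=\frac1d\e\tr J^s$, so that $m_{3/5}=1$. Use
Lemma \ref{lem:duality} with $r=3/5$, which means $G=J^{1/5}$. We have
$\e\xi=0$, and by Lemmas \ref{lem:gauss} and \ref{lem:energy},
\[
w:=\frac1d\e|\xi|^2\le\frac1d\bigl(\e|G|^2+\e|\nabla G|^2\bigr)
\le\frac{36}{35}\,m_{2/5}.
\]
Choose $P^2=tA(\nu)^{-1/2}$ with $t>0$. Then $P^2Y$ has covariance $t^2I$, so
$\e\ip\xi{P^2Y}\le td\sqrt w$. Also $\tr P\ge d\sqrt{t/\sigma(\nu)}$ by the
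inequality of arithmetic and geometric means. Optimizing over $t$,
\[
\cC(\mu,\nu)\ge d\,\sup_{t>0}\Bigl(2\sqrt{t/\sigma(\nu)}-t\sqrt w\Bigr)
=\frac d{\sigma(\nu)\sqrt w}.
\]
Lemma \ref{lem:correlation} gives
$\sigma(\mu)\le\frac1d\tr A(\mu)^{1/2}\le\sqrt{b_g}\,m_1$. So it is enough to
show that
\begin{equation}\label{equ:goal}
\frac{36}{35}\,b_g\,m_1^2\,m_{2/5}\le c_g^2 .
\end{equation}

By Lemma \ref{lem:energy} we have $m_{6/5}\le55/46$ if $g=1$, and
$m_{6/5}\le110/101$ if $g=2$. For $x\ge0$,
\[
272x^6-504x^5+450x^3-231x^2+13=(x-1)^2(2x-1)^2(68x^2+78x+13)\ge0 .
\]
Fix $\tau>0$, apply this to the eigenvalues of $\tau^{-1/3}J^{1/5}$, and
average:
\[
504\,\tau^{-5/3}m_1+231\,\tau^{-2/3}m_{2/5}
\le N:=272\,\tau^{-2}m_{6/5}+450\,\tau^{-1}+13 .
\]
Split the first term into two equal parts and use the inequality of arithmetic
and geometric means once more:
\[
m_1^2\,m_{2/5}\le\frac{\tau^4N^3}{27\cdot252^2\cdot231}.
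\]
If $g=1$, take $\tau=5/4$. Then $N<581.2$ and $m_1^2m_{2/5}<1.2102$, so the
left side of \eqref{equ:goal} is less than $1.556<1.248^2$. If $g=2$, take
$\tau=9/8$. Then $N<647.1$ and $m_1^2m_{2/5}<1.0959$, so the left side of
\eqref{equ:goal} is less than $1.2024<1.097^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:det} and \ref{thm:trace}]
Both statements are invariant under translations of $K$. Assume that $0\in K$,
so that $h_K\ge0$, and that $K=-K$ in the symmetric case. Let $\gamma_\delta$
be the centered Gaussian density with covariance $\delta I$. For a convex body
$M$, let $\mu_{M,\delta}$ be the probability measure with density
\[
\frac{e^{-\delta|y|^2/2}}{z_\delta\vol M}\,(1_M*\gamma_\delta)(y),
\]
where $z_\delta$ is a normalizing constant. This measure is regular, with
Hessian bounds $\delta$ and $\delta+1/\delta$, and it is even if $M=-M$. As
$\delta\to0$ we have $z_\delta\to1$, and $\mu_{M,\delta}$ converges weakly to
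the uniform measure on $M$, together with its second moments (see
\cite[Appendix A.2]{KM}).

Let $\nu=\mu_{L,\delta}$, with density $e^{-W}$. The divergence theorem gives
\[
-\nabla(1_L*\gamma_\delta)(y)=\int_{\partial L}n(s)\,\gamma_\delta(y-s)\,ds .
\]
Since $h_K$ is non-negative and sublinear, for $Y\sim\nu$ we get
\[
\e h_K(\nabla W(Y))=\int h_K(-\nabla e^{-W})
\le\frac{d\,\mv(L,K)}{z_\delta}+\delta\,\e h_K(Y).
\]
For any coupling of $Y$ with $X\sim\mu_{K,\eps}$,
\[
\e\ip X{\nabla W(Y)}\le\e h_K(\nabla W(Y))
+\bigl(\e\dist(X,K)^2\;\e|\nabla W(Y)|^2\bigr)^{1/2}.
\]
For fixed $\delta$, the last term tends to $0$ with $\eps$. Thus
\[
\limsup_{\delta\to0}\,\limsup_{\eps\to0}\,
\cC(\mu_{K,\eps},\mu_{L,\delta})\le d\,\mv(L,K).
\]
Now pass to the limit in Proposition \ref{pro:regular}. The constant in
\eqref{equ:regtrace} is $4\sqrt5/7$ for $g=1$ and $(16/15)^{3/2}$ for $g=2$.
\end{proof}

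\subsection{Proof of Theorem \ref{thm:simplex}}\label{sec:example}

We begin with the reduction to covariance matrices.

\begin{lemma}\label{lem:moments}
Fix $p\ge1$. As $d\to\infty$, uniformly over convex bodies $K\subseteq\RR^d$,
\[
(\e V_K^p)^{1/p}=e^{o(d)}\,\sigma(K)^d/\sqrt{d!}.
\]
\end{lemma}

\begin{proof}
We can assume that $K$ is isotropic. Let $X_0,\dots,X_d$ be the vertices of the
simplex and let $D=|\det(X_1,\dots,X_d)|$. The signed volume of the simplex is
affine in $X_0$, so Jensen's inequality gives $\|d!\,V_K\|_p\ge\|D\|_p$.
Expanding the determinant of the vectors $(1,X_i)$ along the row of ones gives
$\|d!\,V_K\|_p\le(d+1)\|D\|_p$.

Now $D=\prod_{i=1}^d|Y_i|$, where $Y_i$ is the projection of $X_i$ onto the
orthogonal complement of $X_1,\dots,X_{i-1}$. Given $X_1,\dots,X_{i-1}$, the
vector $Y_i$ is isotropic and log-concave in dimension $d-i+1$. Applying
Theorem \ref{thm:shell} to $Y_d,\dots,Y_1$ in turn gives
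$\e D^p=e^{o(d)}(d!)^{p/2}$.
\end{proof}

Next we describe the examples. Let $\rho$ be a log-concave probability density
on $\RR$ with distribution function $\Phi$. Its \emph{profile} is
$f=\rho\circ\Phi^{-1}$, a positive function on $(0,1)$. It is concave, because
$f'=(\log\rho)'\circ\Phi^{-1}$. By Hoeffding's formula, the variance of $\rho$
is
\begin{equation}\label{equ:hoeffding}
s_f^2=\int_0^1\!\!\int_0^1\frac{\kappa(p,q)}{f(p)f(q)}\,dp\,dq,
\qquad\kappa(p,q)=\min(p,q)-pq .
\end{equation}

Let $n=d+1$, and identify $\RR^d$ with $\{y\in\RR^n:\sum y_i=0\}$. Write
$y_{(1)}\le\dots\le y_{(n)}$ for the sorted coordinates. Put $f_i=f(i/n)$ for
$1\le i\le d$ and $f_0=f_n=0$, and define
\[
N_f(y)=\sum_{i=1}^df_i\,(y_{(i+1)}-y_{(i)})
=\sum_{i=1}^n(f_{i-1}-f_i)\,y_{(i)} .
\]
The coefficients $f_{i-1}-f_i$ are non-decreasing, so $N_f$ is a maximum of
linear functions. Thus $B_f=\{y:N_f(y)\le1\}$ is a convex body. It is centrally
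symmetric if $f(p)=f(1-p)$.

\begin{lemma}\label{lem:example}
Let $f$ and $h$ be profiles such that $f/h$ is bounded, or increasing and
integrable. Let $\theta=\int_0^1f/h$ and $0<t<1/\theta$. Then $L=B_f$ and
$K=B_f\cap tB_h$ satisfy
\[
\liminf_{d\to\infty}\frac{\sigma(K)}{\sigma(L)}\ge\frac{t\,s_h}{s_f}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be uniform in $B_f$. For each ordering of the coordinates, the
variables $t_i=f_i\,(Y_{(i+1)}-Y_{(i)})$ are linear coordinates that range over
the simplex $\{t_i\ge0,\ \sum t_i\le1\}$. So they are uniform in that simplex,
and
\[
\e t_i=\frac1n,\qquad\e t_it_j=\frac{1+\delta_{ij}}{n(n+1)} .
\]
The number $|Y|^2/n$ is the variance of a uniformly chosen coordinate of $Y$.
Writing that coordinate as a sum of gaps, we get
\[
\frac{\e|Y|^2}n=\frac1{n(n+1)}\sum_{i,j=1}^d
(1+\delta_{ij})\frac{\kappa(i/n,j/n)}{f_if_j}.
\]
By concavity $f(p)\ge c\,p(1-p)$ for some $c>0$. So for $p\le q$ the integrand
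in \eqref{equ:hoeffding} is at most $c^{-2}/(q(1-p))$, which is integrable on
that region. The diagonal terms contribute $O(\log n/n)$, and dominated
convergence gives $\e|Y|^2/n\to s_f^2$. In the same way, $\e|X|^2/n\to s_h^2$
for $X$ uniform in $B_h$.

In the coordinates $t_i$ of $B_h$ we have $N_f(X)=\sum_i(f_i/h_i)\,t_i$. The
hypothesis on $f/h$ implies that $\frac1n\sum f_i/h_i\to\theta$ and
$\max_if_i/h_i=o(n)$. So the mean of $N_f(X)$ tends to $\theta$, and its
variance is at most $n^{-2}\sum(f_i/h_i)^2\to0$. Therefore $tX\in B_f$ with
probability tending to $1$. Borell's lemma gives $\e|X|^4\le C(\e|X|^2)^2$. By
the Cauchy--Schwarz inequality, the mean of $|x|^2$ over $K$ is then at least
\[
t^2\e\bigl(|X|^2\,1_{tX\in B_f}\bigr)=(1-o(1))\,t^2\e|X|^2 .
\]

Both $K$ and $L$ are invariant under permutations of the coordinates. So they
are centered and their covariance matrices are multiples of $I$. Thus
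$\sigma(K)^2/\sigma(L)^2$ is the ratio of the means of $|x|^2$ over $K$ and
over $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
Let $R_d$ be the supremum of $\det A(K)/\det A(L)$ over
$K\subseteq L\subseteq\RR^d$. Taking Cartesian products shows that
$R_{d+d'}\ge R_dR_{d'}$, and Theorem \ref{thm:det} gives $R_d\le1.248^{2d}$. By
Fekete's lemma, $R_d^{1/(2d)}$ converges. By Lemma \ref{lem:moments}, its limit
is $c_*$ for every $p$. The same argument applies to symmetric bodies, with
$1.097$ in place of $1.248$.

For the lower bound, let $h(p)=1-p$ be the profile of the exponential
distribution. Then $s_h=1$ and $B_h$ is a simplex. Let
$\psi(x)=\Ai(x)/\Ai(a)$ for $x\ge a$. This function is positive, decreasing and
decays rapidly, and it satisfies
\[
\psi''=x\psi,\qquad\psi(a)=1,\qquad\psi'(a)=0 .
\]
Let $\rho=-2\psi\psi'$ on $(a,\infty)$, so that $1-\Phi=\psi^2$. The entire
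functions $\Ai$ and $\Ai'$ have order $3/2$ and only real zeros
\cite[Chapter 9]{DLMF}. By Hadamard's factorization theorem, the logarithm of
the absolute value of either one has second derivative $-\sum_k(x-z_k)^{-2}<0$,
where the $z_k$ are its zeros. So $\psi$ and $\rho$ are log-concave. If $f$ is
the profile of $\rho$, then $(f/h)\circ\Phi=-2\psi'/\psi$ is increasing.

Integrate the identities
\begin{gather*}
(x\psi^2-\psi'^2)'=\psi^2,\qquad(\psi\psi')'=\psi'^2+x\psi^2,\\
(x^2\psi^2-x\psi'^2)'=2x\psi^2-\psi'^2
\end{gather*}
over $(a,\infty)$. This gives $\int\psi^2=-a$ and
$\int\psi'^2=-\int x\psi^2=a^2/3$. So $\rho$ has mean $a+\int\psi^2=0$, and
\[
s_f^2=a^2+2\int x\psi^2=\frac{a^2}3,\qquad
\theta=4\int\psi'^2=\frac{4a^2}3 .
\]
Letting $t\to1/\theta$ in Lemma \ref{lem:example} we get
\[
c_*\ge\frac1{\theta s_f}=\frac{3\sqrt3}{4|a|^3}=1.2284\dots
\]

In the symmetric case, let $h=1$ be the profile of the uniform distribution on
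$[0,1]$, and let $f$ be the profile of $\rho(x)=\frac34(1-x^2)$ on $[-1,1]$.
Both $B_h$ and $B_f$ are centrally symmetric. We have $s_h^2=1/12$, $s_f^2=1/5$
and $\theta=\int\rho^2=3/5$, so that $s_h/(\theta s_f)=\sqrt{125/108}$.
\end{proof}

\subsection{Transport from the Gaussian measure}\label{sec:gaussian}

In this section $\mu$ is regular.

\begin{lemma}[energy of powers of $J$]\label{lem:energy}
For $0<r\le1$,
\begin{align}
\e|\nabla J^r|^2&\le\frac{r^2}{2r+1}\,\e\tr J^{2r},\label{equ:energy}\\
\tr(\e J^r)^2&\ge\Bigl(1-\frac{r^2}{g(2r+1)}\Bigr)\e\tr J^{2r}.
\label{equ:poincare}
\end{align}
\end{lemma}

\begin{proof}
At a given point, choose orthonormal coordinates in which $J$ is diagonal with
entries $x_1,\dots,x_d$. The tensor $C_{ijk}=\partial_kJ_{ij}$ is symmetric,
because $T$ is a gradient. Let $F$ be a smooth function on $(0,\infty)$, and
let $F[x,y]=(F(x)-F(y))/(x-y)$, with $F[x,x]=F'(x)$. The Daleckii--Krein
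formula says that $(\partial_kF(J))_{ij}=F[x_i,x_j]\,C_{ijk}$.

Take $F(x)=x^{2r}$. Multiply the inequality in Theorem \ref{thm:identity} by
$F(J)$ and by a cutoff function $\eta\ge0$, take the trace, and integrate by
parts. Let $\eta\to1$ with $\sup|\nabla\eta|\to0$. The error term vanishes in
the limit, because $J$ and $J^{-1}$ are bounded and $\e|\nabla J|^2<\infty$. We
get
\begin{equation}\label{equ:tested}
\e\tr J^{2r}\ge\e\sum_{i,j,k}C_{ijk}^2
\left(\frac{F(x_i)}{x_jx_k}+\frac{F[x_i,x_j]}{x_k}\right).
\end{equation}
Let $m(x,y)$ be the average of $s^{2r}$ over the interval between $x$ and $y$.
Then
\[
\frac{xF(x)+yF(y)}2+xy\,F[x,y]
=\frac{x+y}2\cdot\frac{xF(x)-yF(y)}{x-y}
=(2r+1)\,\frac{x+y}2\,m(x,y).
\]
After symmetrization in $i$ and $j$, the sum in \eqref{equ:tested} therefore
becomes
\[
(2r+1)\sum_{i,j,k}\frac{C_{ijk}^2}{x_ix_jx_k}\cdot
\frac{x_i+x_j}2\,m(x_i,x_j).
\]
If $x\le y\le z$, then $m(x,y)\le m(x,z)\le m(y,z)$. The corresponding numbers
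$x+y-2z$, $x+z-2y$, $y+z-2x$ are in the same order and add up to $0$. By
Chebyshev's sum inequality and the symmetry of $C$, replacing $(x_i+x_j)/2$ by
$x_k$ can only decrease the sum. Thus
\[
\e\tr J^{2r}\ge(2r+1)\,\e\sum_{i,j,k}C_{ijk}^2\,\frac{m(x_i,x_j)}{x_ix_j}.
\]
The divided difference of $s^r$ is $r$ times the average of $s^r\cdot s^{-1}$,
and the average of $s^{-2}$ between $x$ and $y$ is $1/(xy)$. By the
Cauchy--Schwarz inequality,
\[
\left(\frac{x^r-y^r}{x-y}\right)^2\le r^2\,\frac{m(x,y)}{xy}.
\]
This proves \eqref{equ:energy}.

The entries of $J^r-\e J^r$ have no Hermite terms of degree less than $g$. So
Lemma \ref{lem:gauss} gives
$\e\tr J^{2r}-\tr(\e J^r)^2\le\frac1g\e|\nabla J^r|^2$, and
\eqref{equ:poincare} follows.
\end{proof}

\begin{lemma}[correlation with the Gaussian]\label{lem:correlation}
$\tr A(\mu)^{1/2}\le\sqrt{b_g}\,\e\tr J$.
\end{lemma}

\begin{proof}
By \eqref{equ:poincare} with $r=1$, we have
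$\e|J-\e J|^2\le\tr(\e J)^2/(3g-1)$. The field $T(z)-\e T-(\e J)z$ has
derivative $J-\e J$ and no Hermite terms of degree less than $g+1$. So
Lemma \ref{lem:gauss} gives
\begin{equation}\label{equ:square}
\tr A(\mu)\le\tr(\e J)^2+\frac{\e|J-\e J|^2}{g+1}\le b_g\tr(\e J)^2 .
\end{equation}

To pass from squares to first powers, we apply \eqref{equ:square} to a suitable
linear image of $\mu$. Let $\mathcal M$ be the set of matrices $\e XZ^{\top}$
over all couplings of $X\sim\mu$ and $Z\sim\gamma$. This set is convex and
compact, and it is invariant under multiplication by orthogonal matrices on the
right. Let $M$ maximize $\tr(MM^{\top})^{1/4}$ over $\mathcal M$. By the polar
decomposition we can take $M$ positive semidefinite.

In fact $M$ is positive definite. Otherwise, passing to $(1-t)M+t\e J$ would
gain at least a constant times $\sqrt t$ from a zero eigenvalue, and would lose
only $O(t)$ from the others.

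Let $P=M^{-1/2}$. The derivative of the objective at $M$ in direction $E$ is
$\frac12\tr(PE)$. Hence $\tr(PM')\le\tr(PM)$ for all $M'\in\mathcal M$. This
says that a coupling realizing $M$ maximizes $\e\ip{PX}Z$. By
Theorem \ref{thm:brenier}, $PX$ is the image of $Z$ under the Brenier map to
$P\mu$. The mean derivative of that map is therefore $PM=M^{1/2}$, and
\eqref{equ:square} for $P\mu$ reads $\tr(PA(\mu)P)\le b_g\tr M$. Thus
\[
\tr A(\mu)^{1/2}=\tr\bigl(M^{1/2}PA(\mu)^{1/2}\bigr)
\le\sqrt{\tr M}\,\sqrt{\tr(PA(\mu)P)}\le\sqrt{b_g}\,\tr M .
\]
To conclude, $\tr M=\e\ip XZ\le\e\ip{T(Z)}Z=\e\tr J$ by the optimality of $T$.
\end{proof}

\begin{lemma}[position]\label{lem:position}
For a positive definite matrix $B$, let $T_B$ be the Brenier map from $\gamma$
to $B\mu$ and let $J_B=DT_B$. There is a $B$ such that $\e J_B^{3/5}=I$.
\end{lemma}

\begin{proof}
We first check that $\Psi(B)=\e J_B^{3/5}$ is continuous. Let $B_j\to B$. By
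Theorem \ref{thm:brenier}, the maps $T_{B_j}$ are uniformly Lipschitz, and
their means are bounded. Any locally uniform limit of a subsequence is the
gradient of a convex function and maps $\gamma$ to $B\mu$, so it is $T_B$. By
\eqref{equ:energy} with $r=1$, the fields $J_{B_j}$ are bounded in
$H^1(\gamma)$, which embeds compactly in $L^2(\gamma)$. Hence
$J_{B_j}\to J_B$ in $L^2(\gamma)$. As these fields are uniformly bounded,
$\Psi(B_j)\to\Psi(B)$.

Now suppose that
\begin{equation}\label{equ:homotopy}
t\,\Psi(B)+(1-t)B=I\qquad\text{for some }t\in[0,1].
\end{equation}
We bound $B$ from above and below in terms of $\mu$ alone. If $t\le1/2$, then
$B\preceq2I$. If $t\ge1/2$, then $\Psi(B)\preceq2I$. In that case
\eqref{equ:poincare} bounds $\e\tr J_B^{6/5}$, and so it bounds $\e\tr J_B$.
Lemma \ref{lem:correlation} then bounds $\tr(BA(\mu)B)^{1/2}$, and therefore
$B$.

For the lower bound, let $v$ be a unit eigenvector of $B$ with eigenvalue
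$\eps$. Jensen's inequality and the Cauchy--Schwarz inequality give
\[
\ip{\Psi(B)v}v\le\ip{(\e J_B)v}v^{3/5}
=\bigl(\e\ip{T_B(Z)}v\ip Zv\bigr)^{3/5}
\le\bigl(\eps\sqrt{\tr A(\mu)}\bigr)^{3/5}.
\]
For small $\eps$ this contradicts \eqref{equ:homotopy}.

So for small $\eps$, no solution of \eqref{equ:homotopy} lies on the boundary
of the open set $\{B:\eps I\prec B\prec\eps^{-1}I\}$. On this set, $\Psi(B)-I$
has the same Brouwer degree at $0$ as $B-I$, namely $1$. Hence it has a zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By the Cauchy--Binet formula, $V_{K,k}^2$ is the sum of the squared volumes of
the projections of the simplex onto the $k$-dimensional coordinate subspaces.
Applying \eqref{equ:second} to each projection,
\begin{equation}\label{equ:minors}
\e V_{K,k}^2=\frac{k+1}{k!}\sum_{|S|=k}\det A(K)_S,
\end{equation}
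where $A(K)_S$ is the principal submatrix indexed by $S$. By the
Courant--Fischer principle and Theorem \ref{thm:trace},
\[
\frac{\det A(K)_S}{\det A(L)_S}\le\lambda_1\cdots\lambda_k
\le\Bigl(\frac1k\sum_{i=1}^k\sqrt{\lambda_i}\Bigr)^{2k}\le(\beta d/k)^{2k}.
\]
This proves the first claim.

For the second, take the centered bodies $K\subseteq L\subseteq\RR^k$ from
Section \ref{sec:example}, with $\sigma(K)/\sigma(L)\ge1.2284$ for large $k$.
If $d=k$ we are done. Otherwise, for $z\in\RR_+^{d-k}$ write $s(z)=1-\sum z_i$,
and define convex bodies $K_\eps\subseteq L_\eps\subseteq\RR^d$ by
\begin{align*}
L_\eps&=\{(y,\eps z):z\in\RR_+^{d-k},\ s(z)\ge0,\ y\in s(z)L\},\\
K_\eps&=\{(y,\eps z):z\in\RR_+^{d-k},\ s(z)\ge1-\eps,\ y\in s(z)K\}.
\end{align*}
For a uniform point of $L_\eps$, the variable $s$ has the beta distribution
with parameters $k+1$ and $d-k$. So
\[
q:=\e s^2=\frac{(k+1)(k+2)}{(d+1)(d+2)}\le\Bigl(\frac{k+2}d\Bigr)^2 .
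\]
As $\eps\to0$ we have $A(L_\eps)\to qA(L)\oplus0$ and
$A(K_\eps)\to A(K)\oplus0$. By \eqref{equ:minors},
\[
\lim_{\eps\to0}
\left(\frac{\e V_{K_\eps,k}^2}{\e V_{L_\eps,k}^2}\right)^{1/(2k)}
=\frac{\sigma(K)}{\sqrt q\,\sigma(L)}\ge1.2284\,\frac d{k+2}.
\]
This exceeds $1.228\,d/k$ when $k$ is large.
\end{proof}

\section{Discussion}

The following questions remain open.

\begin{enumerate}
\item (Exact constant) Is $c_*=3\sqrt3/(4|a|^3)$? Our upper bound cannot be
tight for the exponential example, since it uses only powers of $J$ and the
Gaussian Poincar\'e inequality. In \cite{OpenAI} a similar loss is removed by a
careful choice of functions of $J$.

\item (Trace versus determinant) Is the best constant in
Theorem \ref{thm:trace} equal to the best constant in Theorem \ref{thm:det}?

\item (Random polytopes) What is the best constant in \eqref{equ:weak} for the
convex hull of $e^{td}$ random points, as a function of $t>0$?

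\item (Sylvester's problem) Does the simplex maximize $\e V_K/\vol K$ in every
dimension? The inequalities proved here do not bear on this question of
\cite{Rademacher}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Brenier} Y.~Brenier. Polar factorization and monotone rearrangement of
vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem{Caffarelli} L.~A. Caffarelli. Monotonicity properties of optimal
transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.},
214:547--563, 2000.

\bibitem{CS} H.~Chernoff and I.~R. Savage. Asymptotic normality and efficiency
of certain nonparametric test statistics. \emph{Ann. Math. Statist.},
29:972--994, 1958.

\bibitem{CF} D.~Cordero-Erausquin and A.~Figalli. Regularity of monotone
transport maps between unbounded domains. \emph{Discrete Contin. Dyn. Syst.},
39:7101--7112, 2019.

\bibitem{DBS} N.~Deb, B.~B. Bhattacharya, and B.~Sen. Pitman efficiency lower
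bounds for multivariate distribution-free tests based on optimal transport.
arXiv:2104.01986.

\bibitem{HL} J.~L. Hodges and E.~L. Lehmann. The efficiency of some
nonparametric competitors of the $t$-test. \emph{Ann. Math. Statist.},
27:324--335, 1956.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz, and M.~Simonovits. Isoperimetric problems
for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.},
13:541--559, 1995.

\bibitem{KM} C.~Kipp and E.~Milman. A simple proof of the Slicing Theorem via
Gaussian transport. arXiv:2611.41211.

\bibitem{Klartag} B.~Klartag. A central limit theorem for convex sets.
\emph{Invent. Math.}, 168:91--131, 2007.

\bibitem{KL} B.~Klartag and J.~Lehec. Affirmative resolution of Bourgain's
slicing problem using Guan's bound. \emph{Geom. Funct. Anal.}, 35, 2025.

\bibitem{Kolesnikov} A.~V. Kolesnikov. Mass transportation and contractions.
arXiv:1103.1479.

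\bibitem{KRR} S.~Kunis, B.~Reichenwallner, and M.~Reitzner. Monotonicity of the
sample range of 3-D data: moments of volumes of random tetrahedra.
arXiv:1612.01893.

\bibitem{Meckes} M.~Meckes. Monotonicity of volumes of random simplices. In
\emph{Recent Trends in Convex and Discrete Geometry}, 2006.

\bibitem{MS} V.~D. Milman and G.~Schechtman. \emph{Asymptotic Theory of Finite
Dimensional Normed Spaces}. Lecture Notes in Math. 1200. Springer, 1986.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov}.

\bibitem{Nualart} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}.
Springer, second edition, 2006.

\bibitem{OpenAI} OpenAI. A sharp entropy bound and the simplex inequality for
isotropic constants. Preprint, October 5, 2026.
\url{https://github.com/openai/math}.

\bibitem{Rademacher} L.~Rademacher. On the monotonicity of the expected volume
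of a random simplex. \emph{Mathematika}, 58:77--91, 2012. arXiv:1008.3944.

\bibitem{Reichenwallner} B.~Reichenwallner. Moments of volumes of
lower-dimensional random simplices are not monotone. arXiv:1702.05943.

\end{thebibliography}

\end{document}
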